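# Never a Step Back: Can Halfspaces Evolve Monotonically?

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Valiant's model of evolution, an algorithm is monotone if its performance never falls below its starting level, wherever it starts. Feldman showed that, under quadratic loss, every class learnable from statistical queries over a fixed distribution evolves monotonically over that distribution. He left the distribution-independent case open. We show that for deterministic hypotheses the answer is negative. Monotone evolution of halfspaces on {0,1}ⁿ requires exp(n^{Ω(1)}) resources, even for constant accuracy and under every smooth, strictly convex loss. We then show that randomized hypotheses reverse this conclusion. With them, all halfspaces evolve monotonically in polynomial time under every distribution, with no margin assumption. If mutations need not be computed efficiently, the same holds for every class learnable from statistical queries.

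## 1. Introduction

Natural selection is expected to build complex functions through small changes, none of which harms the organism. Valiant (2009) made this expectation precise by treating evolution as a restricted form of learning. A hypothesis produces polynomially many mutants, and one survives according to its empirical performance. Under quadratic loss, this process is as powerful as the statistical query (SQ) learning of Kearns (1998) (Feldman, 2009). However, the general simulations rely on generations in which performance falls.

An algorithm that avoids such falls from every starting point is called monotone. It can adapt to a new environment without first giving up what it already has. Feldman (2012) proved that SQ learning over a *fixed* distribution implies monotone evolvability over that distribution. He left open whether this extends to algorithms that must work under *every* distribution. Halfspaces are the central test case. They are SQ learnable under every distribution (Blum, Frieze, Kannan & Vempala, 1998), but their monotone evolvability was known only with an inverse-polynomial margin (Feldman, 2011).

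The model admits two readings. Feldman (2011) defines hypotheses as functions into [−1,1], and also describes them as possibly randomized. We study both readings and find that they give opposite answers.

**Main Result: Under quadratic loss, halfspaces are not monotonically evolvable distribution-independently with deterministic hypotheses. With randomized hypotheses they are, in polynomial time.**

We make two contributions. First, we separate monotone evolvability with deterministic hypotheses from SQ learning (Proposition 1). The lower bound is unconditional and allows any representation and unlimited computation. Second, we give a general method for monotone evolution with randomized hypotheses. It removes the margin assumption for halfspaces (Proposition 2). It also covers every SQ-learnable class when the cost of computing mutations is ignored (Proposition 3).

Section 2 compares these results with earlier work. All proofs are in the Supplementary Material.

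## 2. Relation with the Literature on Evolvability

Feldman (2008, 2011) shows that halfspaces, and even conjunctions, are not distribution-independently evolvable under Boolean loss. Those bounds use the fact that Boolean loss reveals only correlations with the target. They do not apply to quadratic loss, under which halfspaces are evolvable (Feldman, 2009). Our lower bound is caused by monotonicity itself.

Feldman (2011) gives the strongest previous positive result that we know of. Halfspaces of margin γ evolve monotonically under every distribution, using resources polynomial in 1/γ. Proposition 2 differs in two ways: (1) it covers all halfspaces on the cube, whose margins can be exponentially small; (2) its hypotheses are randomized. Proposition 1 shows that the first difference requires the second.

Kanade, Valiant and Vaughan (2010) show that under Boolean loss the total fall in performance can be kept below any inverse polynomial. We allow no fall. Our algorithms have what they call strictly beneficial neighborhoods.

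Daniely and Feldman (2019) use the small margins of halfspaces, which go back to Goldmann, Håstad and Razborov (1992), to rule out non-adaptive SQ learning. A margin argument traps hypotheses whose values stay away from ±1. An evolution algorithm, however, may use only nearly Boolean hypotheses, and handling these is the main step of our lower bound.

Several of our tools come from elsewhere. Lemma 1 uses the hidden-direction method of Diakonikolas, Kane and Stewart (2017). Moving a hypothesis along a weakly correlated function is due to Feldman (2012) in this setting. The score in Proposition 2 is a regularized form of the potential behind Tyler's (1987) estimator and Forster's (2002) transform, which Diakonikolas, Kane and Tzamos (2021) use to learn halfspaces. Proposition 3 uses the multiplicative-weights simulation of queries of Hardt and Rothblum (2010) and Feldman (2017).

## 3. Model Settings

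### 3.1 Hypotheses, Loss, and Selection

Let X = {0,1}ⁿ. An *environment* is a target f: X → {−1,1} together with a distribution D on X. A halfspace is the sign of an affine function that does not vanish on X.

A deterministic hypothesis r assigns a number in [−1,1] to each x. A randomized hypothesis assigns a random variable in [−1,1], drawn afresh at each evaluation. The loss of r is

$$L(r)=\mathbb E\,\psi(|f(x)-r(x)|),\qquad x\sim D.$$

Here ψ: [0,2] → [0,∞) is continuously differentiable, increasing and strictly convex, with ψ(0) = 0. Quadratic loss is ψ(z) = z². The usual performance measure is 1 − 2L/ψ(2).

An *evolution algorithm* consists of a set R of representations of hypotheses and a randomized mutator that maps R to R. Different representations may compute the same hypothesis. There are four parameters: a pool size p, a tolerance t, a sample size s, and a number of generations T.

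In each generation, p independent mutants of the current representation are drawn. The loss of each distinct mutant, and of the parent, is estimated from s examples. A mutant is *beneficial* if its estimate is at least t below the parent's. It is *neutral* if the two estimates differ by less than t. A uniformly random beneficial draw survives if there is one. Otherwise a uniformly random neutral draw survives. If there is neither, the run dies out. This is the rule SelNB in Feldman (2011).

We require throughout that samples be large enough to resolve the tolerance:

$$s\ge 8\psi(2)^2\,t^{-2}\ln\big(20(p+1)T\big).\tag{1}$$

By Hoeffding's inequality, all estimates in a run are then within t/4 of the truth with probability at least 9/10.

### 3.2 Monotone Evolvability

A class C is *monotonically evolvable distribution-independently* if some algorithm, with p, s, T and 1/t polynomial in n and 1/ε, has the following property. For every ε ∈ (0,1), f ∈ C, distribution D and start r₀ ∈ R, with probability at least 1 − ε the run survives and

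$$L(r_T)\le\varepsilon,\qquad L(r_i)\le L(r_0)\ \text{ for all } i\le T.$$

The mutator is given ε but not the environment. We state separately whether it runs in polynomial time.

A class is *SQ learnable* if it can be learned under every distribution from polynomially many estimates of expectations Eχ(x,f(x)), where |χ| ≤ 1 and each estimate has inverse-polynomial accuracy.

## 4. Deterministic Hypotheses: Monotone Evolution Fails

**Intuition**

We look for a start and an environment in which every mutant the algorithm is likely to propose is either harmful or almost exactly neutral.

Place equal masses on two thin slabs, one on each side of a hidden hyperplane. No fixed test can tell the slabs apart. After a suitable reweighting, the first-order effects of a mutation on the two slabs therefore cancel. Only a nonnegative convexity cost remains. This traps any hypothesis that takes intermediate values on a set that is not too small.

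For a nearly Boolean hypothesis, the reweighting puts almost all the mass on correctly classified points, so the hypothesis is already accurate. We must add a constant mass of errors, and a mutant might correct them. Two choices prevent any net gain. First, the start is extremal in R, so that small adjustments cannot help. Second, the slabs give every fixed set about as much mass as a reference distribution does. A mutant that corrects errors by changing sign must then pay more on the slabs than it gains.

**Results**

For a distribution P, write P[g] for the mean of g. Let K be the largest integer with 2K⁴⁰ ≤ n, and let γ = e^{−K}.

**Lemma 1 (Hidden Slabs).** For large n, there are a fixed distribution U on X and a random tuple (f, V, P⁺, P⁻) with the following properties. The function f is a halfspace. It equals +1 on the supports of the distributions V and P⁺, and −1 on the support of P⁻. For each fixed g: X → [−1,1], with probability at least 1 − γ:

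(a) |V[g] − U[g]| ≤ γ;

(b) |P⁺[g] − P⁻[g]| ≤ γ;

(c) if g ≥ 0, then |P^±[g] − U[g]| ≤ U[g]/2 + γ for both signs.

Part (b) cancels the first-order effects, part (a) supplies the errors, and part (c) makes correcting them unprofitable.

**Proposition 1 (No Monotone Evolution).** For every loss ψ as in Section 3.1 there is c > 0 such that the following holds for large n. Take any algorithm with deterministic hypotheses that satisfies (1) and has p, T, 1/t ≤ exp(n^{1/50}). There are a start r₀, a halfspace f and a distribution D for which, with probability at least 4/5, one of the following occurs:

- the run dies out;
- L(r_i) > L(r₀) for some i;
- L(r_T) ≥ c.

The proposition places no restriction on R or on the running time of the mutator. In particular, R may depend on ε.

## 5. Randomized Hypotheses: Monotone Evolution Succeeds

**Intuition**

Quadratic loss is squared bias plus variance. A randomized hypothesis can therefore improve its loss by adjusting its variance, even when no available change correlates with the target.

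We use this freedom to let the hypothesis carry a model of the input distribution, and we make the loss include a small score for that model. If the model is poor, improving it is beneficial. If it is good, it supplies a function correlated with the target, and moving toward that function is beneficial.

**Setup**

A *scoring scheme* for C with parameter σ ∈ (0,1] consists of a nonempty set 𝒬 of functions q: X × {−1,1} → [−1,1] and a randomized procedure. Given q ∈ 𝒬, the procedure returns some q′ ∈ 𝒬 and some g: X → [−1,1]. For every q, every f ∈ C and every D, with probability at least σ,

$$\mathbb E_D\,q'(x,f(x))\le\mathbb E_D\,q(x,f(x))-\sigma\quad\text{or}\quad\mathbb E_D[fg]\ge\sigma.\tag{2}$$

The scheme is *efficient* if the procedure and all these functions are computable in time polynomial in n.

**Results**

**Lemma 2 (From Scores to Evolution).** Suppose C has a scoring scheme with σ ≥ 1/poly(n). Then C is monotonically evolvable distribution-independently under quadratic loss, using randomized hypotheses from a set R that does not depend on ε. With probability at least 1 − ε, the loss never rises, and it falls by Ω(σ²ε⁸) in every generation until it is at most ε. If the scheme is efficient, the mutator runs in polynomial time and each mutation adds polynomially many gates to the hypothesis.

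For halfspaces, it is enough to model the distribution by a linear change of coordinates.

**Proposition 2 (All Halfspaces).** Halfspaces on {0,1}ⁿ have an efficient scoring scheme with σ ≥ 1/poly(n). Hence they are monotonically evolvable distribution-independently in polynomial time, with randomized hypotheses and quadratic loss.

For a general class, we model the whole distribution of labeled examples.

**Proposition 3 (All SQ-Learnable Classes).** Every SQ-learnable class has a scoring scheme with σ ≥ 1/poly(n), not necessarily efficient. Hence it is monotonically evolvable distribution-independently with randomized hypotheses and quadratic loss, if computation is unrestricted.

## 6. Discussion and Concluding Remarks

For deterministic hypotheses, Feldman's fixed-distribution theorem has no distribution-independent version, and the margin assumption for halfspaces cannot be dropped. Randomized hypotheses remove this obstacle because they let selection reward learning about the inputs before anything has been learned about the target.

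Our results have two limits. Proposition 1 assumes (1), so it does not address algorithms that deliberately use samples too small to resolve their own tolerance. We also do not determine whether the mutator in Proposition 3 can be made efficient for every efficiently SQ-learnable class.

## References

Blum, A., Frieze, A., Kannan, R., & Vempala, S. (1998). A polynomial-time algorithm for learning noisy linear threshold functions. *Algorithmica, 22*.

Daniely, A., & Feldman, V. (2019). Locally private learning without interaction requires separation. *NeurIPS*.

Diakonikolas, I., Kane, D., & Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*.

Diakonikolas, I., Kane, D., & Tzamos, C. (2021). Forster decomposition and learning halfspaces with noise. *NeurIPS*.

Feldman, V. (2008). Evolvability from learning algorithms. *STOC*.

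Feldman, V. (2009). Robustness of evolvability. *COLT*.

Feldman, V. (2011). Distribution-independent evolvability of linear threshold functions. *COLT*.

Feldman, V. (2012). A complete characterization of statistical query learning with applications to evolvability. *Journal of Computer and System Sciences, 78*.

Feldman, V. (2017). A general characterization of the statistical query complexity. *COLT*.

Forster, J. (2002). A linear lower bound on the unbounded error probabilistic communication complexity. *Journal of Computer and System Sciences, 65*.

Goldmann, M., Håstad, J., & Razborov, A. (1992). Majority gates vs. general weighted threshold gates. *Computational Complexity, 2*.

Hardt, M., & Rothblum, G. (2010). A multiplicative weights mechanism for privacy-preserving data analysis. *FOCS*.

Kanade, V., Valiant, L., & Vaughan, J. W. (2010). Evolution with drifting targets. *COLT*.

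Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *Journal of the ACM, 45*.

Muroga, S. (1971). *Threshold Logic and Its Applications*. Wiley.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Tyler, D. (1987). A distribution-free M-estimator of multivariate scatter. *Annals of Statistics, 15*.

Valiant, L. (2009). Evolvability. *Journal of the ACM, 56*.

# Supplementary Material

## S1. Proof of Lemma 1

We use two forms of hypercontractivity (O'Donnell, 2014, Chapters 9 and 11).

- **(H1)** On Gaussian space, the degree-k Hermite part of g satisfies ‖g^{=k}‖₂ ≤ (q−1)^{−k/2}‖g‖_q for 1 < q ≤ 2.
- **(H2)** A polynomial P of degree at most k in independent uniform signs satisfies ‖P‖_q ≤ (q−1)^{k/2}‖P‖₂ for q ≥ 2.

All estimates below are for sufficiently large K.

**Construction.** Put d = K²⁰, θ = 4√K and τ = K^{−2K}. Let N be the standard Gaussian measure on ℝ^d, and draw w uniformly from {±1/√d}^d. Let V be N conditioned on w·x ≤ θ − τ.

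Under P⁺, the coordinate w·x is uniform on [θ−2τ, θ−τ]. Under P⁻, it is uniform on [θ+τ, θ+2τ]. In both cases the component orthogonal to w is an independent standard Gaussian.

Fix a measurable g: ℝ^d → [−1,1]. The Gaussian tail bound gives

$$|V[g]-N[g]|\le 2e^{-4K}.\tag{3}$$

**Hermite expansion.** Let h_k be the orthonormal Hermite polynomials. Define a_k^± = P^±[h_k(w·x)], which does not depend on w, and g_k(w) = N[g(x)h_k(w·x)]. Then |g_k(w)| ≤ 1. The density of P^± relative to N is a function of w·x, so Parseval's identity gives

$$P^\pm[g]=N[g]+\sum_{k\ge1}a_k^\pm g_k(w),\qquad \sum_k(a_k^\pm)^2\le\frac{\sqrt{2\pi}\,e^{(\theta+1)^2/2}}{\tau}\le K^{3K}.$$

The three-term recurrence gives |h_k(z)| ≤ (1+|z|)^k, and h_k′ = √k·h_{k−1}. Hence, for 1 ≤ k ≤ K,

$$|a_k^\pm|\le K^k,\qquad |a_k^+-a_k^-|\le3\tau K^k.\tag{4}$$

Let Φ_k(w) be the vector with entries √(k!/α!)·w^α, indexed by multi-indices with |α| = k. It is the vector of Hermite coefficients of h_k(w·x), and ⟨Φ_k(w),Φ_k(w′)⟩ = (w·w′)^k. Thus g_k(w) is the inner product of Φ_k(w) with a fixed vector of length ‖g^{=k}‖₂. Bounding the operator norm of E[Φ_kΦ_kᵀ] by its Frobenius norm gives

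$$\mathbb E_w\,g_k(w)^2\le\|g^{=k}\|_2^2\,\big(\mathbb E(w\cdot w')^{2k}\big)^{1/2}\le\|g^{=k}\|_2^2\,K^{-9\min(k,K)}.\tag{5}$$

Here w′ is an independent copy of w. The last step uses |w·w′| ≤ 1 and E(w·w′)^{2j} ≤ (2j−1)!!/d^j ≤ (j/d)^j.

**High degrees.** By Cauchy–Schwarz and (5), each sum Σ_{k>K} a_k^± g_k(w) has second moment at most K^{−6K}. So both sums have absolute value at most γ/8, except with probability o(γ). On that event, (4) gives

$$|P^+[g]-P^-[g]|\le3\tau K^{K+1}+\gamma/4\le\gamma/2.\tag{6}$$

**Low degrees.** Suppose g ≥ 0, and put m = max(N[g], γ). Since m ≥ e^{−K}, (H1) with q = 1 + 1/K gives

$$\|g^{=k}\|_2\le K^{k/2}m^{K/(K+1)}\le eK^{k/2}m.$$

Now combine (4), (5) and (H2) with q = K, taking norms over w:

$$\Big\|\sum_{k=1}^Ka_k^\pm g_k\Big\|_K\le\sum_{k=1}^KK^k\cdot K^{k/2}\cdot K^{-9k/2}\cdot eK^{k/2}m\le m/K.$$

By Markov's inequality, each sum exceeds m/2 in absolute value with probability at most (2/K)^K = o(γ). Outside the exceptional events,

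$$|P^\pm[g]-N[g]|\le N[g]/2+5\gamma/8.\tag{7}$$

**Passing to the cube.** Clip each coordinate to [−d,d], round it to a multiple of 2^{−d}, and encode it with 2d bits. This uses 2d² ≤ n bits, and we set the others to zero. The decoded vector x̃ is an affine function of the bits. Therefore f = sign(θ − w·x̃) is a halfspace, after an arbitrarily small shift of θ to avoid zeros.

Let U be the image of N. Condition V, P⁺ and P⁻ on the box [−d,d]^d, and take their images. Conditioning changes each distribution by at most exp(−d²/4) = o(γ) in total variation. Inside the box, rounding changes w·x by at most √d·2^{−d} < τ/2, so f has the stated values on the three supports.

Apply (3), (6) and (7) to the composition of a test on X with the encoding. This proves (a)–(c). ∎

## S2. Proof of Proposition 1

Constants, including those in O(·) and Θ(·), depend only on ψ.

**Step 1: The start.** Let φ(z) = 2 + z for z < 0, and φ(z) = 0 for z ≥ 0. Choose r₀ ∈ R such that

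$$U[\varphi(r)]\le U[\varphi(r_0)]+\gamma\quad\text{for all } r\in R.\tag{8}$$

Let I = {x : |r₀(x)| ≤ 1/2} and J = {x : r₀(x) < −1/2}.

Suppose first that U(I) < √γ and U(J) < 1/10. Then every r ∈ R satisfies

$$U(r<0)\le U[\varphi(r)]\le 0.15+2\sqrt\gamma+\gamma\le1/5.$$

For the halfspace f ≡ −1 and D = U, every hypothesis has loss at least 4ψ(1)/5, and we are done. Two cases remain.

- **Case A:** U(I) ≥ √γ. Put S = I and λ = 0.
- **Case B:** U(I) < √γ and U(J) ≥ 1/10. Put S = J, and let λ > 0 be the constant chosen in Step 2.

In both cases u := U(S) ≥ √γ.

**Step 2: Comparing gain and cost.** Define a = ψ′(1−r₀) and b = ψ′(1+r₀). Both are nonnegative and bounded, and a ≥ ψ′(1/2) > 0 on S. For r ∈ R, put δ = r − r₀ and define B₊ and B₋ by

$$\psi(1-r)-\psi(1-r_0)=-a\delta+B_+,\qquad\psi(1+r)-\psi(1+r_0)=b\delta+B_-.$$

Convexity gives B₊, B₋ ≥ 0. Set

$$H(r)=\lambda\,U\big[1_S(-\delta+B_+/a)\big],\qquad Q(r)=U\big[1_S(bB_++aB_-)\big]\ge0.$$

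We claim that, for a suitable λ,

$$H(r)\ge-Q(r)/4-O(u\sqrt\gamma)\quad\text{for all } r\in R.\tag{9}$$

In Case A this is immediate, since H = 0.

In Case B, strict convexity and compactness give c₀ > 0 such that aB₋ ≥ c₀ whenever r₀ ∈ [−1,−1/2] and r ∈ [0,1]. Hence Q ≥ c₀U(S ∩ {r ≥ 0}). The difference φ(r) − φ(r₀) is

- nonnegative outside I ∪ S;
- at least −2 on I;
- at least δ − 4·1{r ≥ 0} on S.

By (8), it follows that

$$U[1_S\delta]\le4\,U(S\cap\{r\ge0\})+3\sqrt\gamma\le4Q/c_0+3\sqrt\gamma.$$

Taking λ = c₀/16 proves (9), because u ≥ 1/10.

**Step 3: The environment.** Draw (f, V, P⁺, P⁻) from Lemma 1. Define the measure

$$\mu=1_S\cdot\big((\lambda/a)V+bP^++aP^-\big),\qquad D=\mu/\mu(X).$$

We apply Lemma 1 to bounded tests after rescaling, so that its additive errors become O(γ).

Call the draw *regular* if the lemma's conclusions hold for 1_S/a, 1_S·a and 1_S·b. This has probability at least 1 − 3γ. For a regular draw, μ(X) = Θ(u), so D is defined.

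For a regular draw we also have L(r₀) ≥ 2c for a constant c > 0. In Case A, the loss is at least ψ(1/2) at every point of S. In Case B, the V-part is a constant fraction of μ, and on it f = 1 while r₀ < −1/2.

For r ∈ R, let Δ = μ(X)(L(r) − L(r₀)). Expanding gives the exact identity

$$\Delta=\lambda V[1_S(-\delta+B_+/a)]+(P^--P^+)[1_Sab\delta]+P^+[1_SbB_+]+P^-[1_SaB_-].$$

Call r *typical* for the draw if Lemma 1's conclusions hold for these four tests. Each fixed r is typical with probability at least 1 − 4γ. A typical r satisfies

$$H+Q/2-O(\gamma)\le\Delta\le H+3Q/2+O(\gamma).$$

Put Λ = H + Q/2. By (9), Λ ≥ Q/4 − O(u√γ). Since γ ≤ u√γ, there is a constant C such that every typical r satisfies

$$\Lambda\ge-Cu\sqrt\gamma,\qquad\Lambda-Cu\sqrt\gamma\le\Delta\le5\Lambda+Cu\sqrt\gamma.$$

Call r *far* if Λ(r) > Cu√γ, and *near* otherwise. This classification does not depend on the draw, and r₀ is near. For a regular draw, a typical r and large n,

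$$r\text{ far}\ \Rightarrow\ L(r)>L(r_0),\qquad r\text{ near}\ \Rightarrow\ |L(r)-L(r_0)|=O(\sqrt\gamma)\le\min(t/8,c).\tag{10}$$

**Step 4: The run.** The p draws in a pool are exchangeable. We may therefore assume that selection takes the first beneficial draw or, failing that, the first neutral draw.

Define a *shadow run* from r₀ that always takes the first near draw, and stops if there is none. It is independent of the environment and sees at most pT mutants. The probability that any of them is atypical is at most 4pTγ = o(1).

We can thus fix a regular environment for which all of these mutants are typical with probability at least 9/10. Let the real run use the same pools for as long as it agrees with the shadow run. By (1), all its estimates are within t/4 of the truth with probability at least 9/10.

Suppose both events occur. While the runs agree, the parent is near, so every near draw is neutral by (10). At each such step, the real run does one of three things: it dies out, it selects a far draw, or it selects the first near draw.

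Selecting a far draw raises the loss above L(r₀). Selecting the first near draw keeps the two runs in agreement. If they agree until generation T, then L(r_T) ≥ 2c − c = c. ∎

## S3. Proof of Lemma 2

**Hypotheses.** Put η = σ/24. For u ∈ [−1,1], define

$$\omega(u)=(1-u^2)^2,\qquad\phi(u)=(1-u)^2+\omega(u)/2,\qquad W(u)=2(1-u^3)\,\omega(u).$$

Then φ′(u) = −2(1−u³), W = −φ′ω, and 0 ≤ W ≤ 4ω.

A representation is a pair (h,q), where h: X → [−1,1] and q ∈ 𝒬. We construct a hypothesis whose expected loss on the example (x,y) is

$$\phi(yh(x))+e_y,\qquad e_y=\eta\,W(yh(x))\,q(x,y).\tag{11}$$

Fix x and write ω = ω(h(x)). An output with mean z and second moment ν has expected loss 1 + ν − 2yz. So (11) is achieved by

$$z=h+(e_{-1}-e_1)/4,\qquad\nu=h^2+\omega/2+(e_1+e_{-1})/2.$$

Since |e_y| ≤ 4ηω and η ≤ 1/24,

$$z^2\le h^2+8\eta\omega\le\nu\le h^2+\omega\le1.$$

These moments are therefore attainable. With probability (ν−z²)/(1−z²), output a random sign of mean z, and otherwise output z. If |z| = 1, output z.

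Write u = f(x)h(x), and let F_x(u) = φ(u) + ηW(u)q(x,f(x)) be the loss at x. Since ω ≤ 1 − u³ and |ω′| ≤ 4, we have |W′| ≤ 7|φ′|. Hence

$$F_x'(u)=\phi'(u)(1+\xi),\qquad|\xi|\le\sigma/2,\tag{12}$$

where ξ depends on x and u. Let C₀ ≥ 1 be an absolute bound on |F_x′| and |F_x″|.

**Moves.** Put κ = ε/100, α = σκ⁴/(4C₀) and β = κ/C₀. Run the scoring procedure on q to obtain (q′,g). The three moves are

$$(h,q'),\qquad(h+\alpha\,\omega(h)g,\ q),\qquad((1-\beta)h,\ q).$$

The second stays within [−1,1] because ω(h) ≤ 4(1−|h|) and α ≤ 1/4.

Let b = σ²κ⁸/(48C₀). We claim that if L > ε, then with probability at least σ one of the moves lowers L by at least 2b. Put w̄ = E_D W(u).

*Suppose w̄ ≥ κ⁴.* Apply (2) to the distribution proportional to W(u)D. If its first alternative holds, the first move gains at least ησw̄ ≥ 2b. If its second alternative holds, then by (12) and Taylor's theorem the second move changes L by at most

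$$-\alpha\,\mathbb E_D[W(u)(1+\xi)fg]+C_0\alpha^2\le-\alpha\sigma\bar w/2+C_0\alpha^2\le-\frac{\sigma^2\kappa^8}{16C_0}\le-2b.$$

*Suppose w̄ < κ⁴.* On the set {|u| ≤ 1−κ} we have W ≥ κ³, so this set has mass at most κ. On {u > 1−κ} the loss is at most κ, and everywhere it is at most 4. Since L > 100κ, the set {u < −1+κ} has mass at least 20κ.

On these three sets, in the order listed, the quantity −uF_x′(u) = 2u(1−u³)(1+ξ) is at most 2, 9κ and −1. Its mean is thus at most −9κ. The third move changes L by at most −9κβ + C₀β² = −8κ²/C₀ ≤ −2b. This proves the claim.

After the second or third move, round h toward zero on a dyadic grid of width between b/(2C₀) and b/C₀. This costs at most b in loss, so a gain of b remains. If the scheme is efficient, h can be stored as a circuit, and rounding ensures that each mutation adds only polynomially many gates.

**Selection.** Set

$$t=b/2,\qquad T=\lceil8/t\rceil+1,\qquad\pi=\frac{\varepsilon}{3T},\qquad p=\Big\lceil\frac{3\ln(3T/\varepsilon)}{\pi\sigma}\Big\rceil.$$

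With probability 1 − π, the mutator returns its input. Otherwise it applies one of the three moves, chosen uniformly. Choose a polynomial s that satisfies (1) and makes the first event below sufficiently likely. Each of the following fails with probability at most ε/3.

1. All estimates are within t/4 of the truth.
2. Whenever L > ε, the pool contains a mutant that gains at least b. Indeed, each draw does so with probability at least πσ/3.
3. Whenever there is no beneficial draw, an unchanged copy survives. Indeed, unchanged copies are neutral, so if k draws are moves, the failure probability is at most k/p. This has mean π in each generation.

On the first event, a gain of b is classified as beneficial, and every beneficial mutant truly gains at least t/2. On all three events, the loss never rises, and it falls by at least t/2 whenever it exceeds ε. Since the initial loss is at most 4, we obtain L(r_T) ≤ ε. ∎

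## S4. Proof of Proposition 2

Append a constant coordinate to x, so that x ∈ ℝ^m with m = n + 1 and |x|² ≤ m. Every halfspace can be written as sign(w·x) with |w·x| ≥ 1 on X and |w| ≤ Γ, where Γ = 2^{O(n log n)} (Muroga, 1971).

**Scores.** Put λ = 1/(100mΓ²) and B = ln(1+m) + 4. For an invertible m × m matrix A with Frobenius norm ‖A‖, define

$$\Psi(A)=\lambda\|A\|^2-\tfrac1m\ln|\det A|,\qquad F_A(x)=\ln(1+|Ax|^2)+\Psi(A),\qquad v(x)=\frac{Ax}{\sqrt{1+|Ax|^2}}.$$

We use only matrices with Ψ(A) ≤ B, which include the identity. Since |det A| ≤ ‖A‖^m, these satisfy λ‖A‖² − ln‖A‖ ≤ B. It follows that

$$\lambda\|A\|^2\le2B+\ln(1/\lambda),\qquad\text{and also}\qquad|\det A|\ge e^{-mB}.$$

Thus ‖A‖ and ‖A⁻¹‖ are at most 2^{poly(n)}, and |F_A| ≤ M for some M = poly(n). The scores are q_A = F_A/M.

Let E_{ij} be a matrix unit and consider A_z = (I + zE_{ij})A for |z| ≤ 1/2. The first two derivatives in z of ln(1+|A_z x|²) and ln|det A_z| are bounded by absolute constants. For the former, this uses |E_{ij}Ax| ≤ 2|A_z x|. The first two derivatives of λ‖A_z‖² are O(λ‖A‖²).

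So the first two derivatives of both Ψ(A_z) and F_{A_z}(x) are bounded by some H = poly(n), with H ≥ 1. The derivative of E_D F_{A_z} at z = 0 is the (i,j) entry of

$$G=2\,\mathbb E_D[vv^{\mathsf T}]+2\lambda AA^{\mathsf T}-I/m.$$

**Procedure.** Put ρ = 1/(100m²). Let g be a random coordinate of v with a random sign. Compute Ψ(A) to within 1/4.

- If the computed value exceeds B − 1, return A′ = I.
- Otherwise return A′ = (I ± (ρ/H)E_{ij})A, with i, j and the sign chosen at random.

In the second branch, Ψ(A′) ≤ B − 3/4 + ρ < B − 1/2, so A′ is again allowed.

**Verification of (2).** In the first branch, F_A(x) ≥ B − 5/4 ≥ F_I(x) + 1 for all x, so the score improves.

In the second branch, suppose some |G_{ij}| ≥ ρ. With probability at least 1/(2m²), the procedure picks this entry and the right sign. Then E_D F_A falls by at least ρ²/(2H).

The remaining possibility is that all |G_{ij}| < ρ. Then G has operator norm at most 1/(100m). Taking the trace gives E|v|² ≤ 0.51, so some x ∈ X has |Ax|² ≤ 2.

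Let w̃ = (Aᵀ)⁻¹w and e = w̃/|w̃|. At that point x,

$$1\le|w\cdot x|=|\tilde w\cdot Ax|\le\sqrt2\,|\tilde w|.$$

Hence eᵀAAᵀe = |w|²/|w̃|² ≤ 2Γ². Evaluating G in the direction e gives

$$2\,\mathbb E(e\cdot v)^2\ge\frac1m-\frac1{100m}-4\lambda\Gamma^2\ge\frac2{3m}.$$

Now e·v has the sign of f, and |e·v| ≤ 1. Therefore

$$e\cdot\mathbb E[fv]=\mathbb E|e\cdot v|\ge\mathbb E(e\cdot v)^2\ge\frac1{3m}.$$

Some signed coordinate of v thus has correlation at least 1/(3m^{3/2}) with f. The procedure picks it with probability at least 1/(2m). In every case, (2) holds with an inverse-polynomial σ.

**Precision.** Since ‖A′‖ and ‖A′⁻¹‖ are at most 2^{poly(n)}, rounding the entries of A′ to a fixed polynomial number of bits changes Ψ and F by less than ρ²/(4H). The rounded matrix is still allowed, and at least half of the gain remains. Likewise, we evaluate q_A and g to within a small fraction of σ, which costs a constant factor in σ. The scheme is therefore efficient, and Lemma 2 applies. ∎

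## S5. Proof of Proposition 3

Take an SQ learner that makes at most N queries of accuracy τ ≤ 1 and, with probability at least 2/3, returns a Boolean hypothesis of error at most 1/4. Here N and 1/τ are polynomial in n.

Let Z = X × {−1,1}, ζ = τ²/8 and M = ln(|Z|/ζ). For each distribution Q on Z with Q(z) ≥ ζ/|Z| for all z, define the score

$$q_Q(z)=\frac1M\ln\frac1{Q(z)}\in[0,1].$$

Given Q, the procedure runs the learner within its resource bounds, answering each query χ with Q[χ]. It lets g be the output, or 0 if there is none. It then picks one of the queries at random, multiplies it by a random sign, and calls the result χ. If no query was made, it takes χ = 0. It returns g and the score of

$$Q'(z)=(1-\zeta)\frac{Q(z)e^{\tau\chi(z)}}{Q[e^{\tau\chi}]}+\frac{\zeta}{|Z|}.$$

Let P be the true distribution of (x,f(x)). Consider the valid oracle that answers Q[χ] when this is within τ of P[χ], and answers P[χ] otherwise. The learner succeeds against this oracle for at least 2/3 of its coin tosses. For each such choice of coins, one of two things happens.

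- All our answers were within τ of the truth. Then our simulation coincides with the successful run, and E_D[fg] ≥ 1/2.
- Some answer was wrong by more than τ. Then, with probability at least 1/(2N), the chosen signed query satisfies P[χ] − Q[χ] > τ.

In the second case, Hoeffding's lemma gives ln Q[e^{τχ}] ≤ τQ[χ] + τ²/2. Hence

$$P\big[\ln(Q'/Q)\big]\ge\ln(1-\zeta)+\tau\big(P[\chi]-Q[\chi]\big)-\tau^2/2\ge\tau^2/4.$$

So (2) holds with σ = min{1/(3N), τ²/(4M)}, and Lemma 2 applies. ∎
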